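\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\def \leq {\leqslant}
\def \geq {\geqslant}

\renewcommand{\proofname}{\textup{\textbf{Proof}}}
\numberwithin{equation}{section}

\begin{document}

\title{A proof of Nov\'{a}k's conjecture for all orders and block sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $(v,k,\lambda)$-BIBD is cyclic if its point set is $\Z_v$ and its collection of blocks is invariant under translation. It has disjoint base blocks if its block orbits have pairwise disjoint representatives. Nov\'{a}k's conjecture from 1974 states that every cyclic Steiner triple system of order $v\equiv 1\pmod 6$ has disjoint base blocks. Feng, Horsley and Wang extended the conjecture to all cyclic $(v,k,1)$-BIBDs, and proved it when $v$ is prime and when $v$ is sufficiently large in terms of $k$. This paper proves both conjectures for every order $v$ and every block size $k\geq 3$. It also shows that, for any finite group $G$ and any $k\geq 3$, the base blocks of every $(G,k,1)$-difference family can be translated so that they become pairwise disjoint. These results are instances of a Hall-type theorem for arbitrary $(v,k,1)$-packings, which comes from a vanishing theorem for the real homology of the complex of partial parallel classes. Finally, the asymptotic conjecture of Feng, Horsley and Wang for general $\lambda$, which Ming, Feng and Zhang proved for $k\geq\lambda+2$, is shown to be false in all the remaining cases $k=\lambda+1$.
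\end{abstract}

\noindent {\bf Keywords}: Nov\'{a}k's conjecture; cyclic design; disjoint difference family; partial parallel class; topological Hall theorem; combinatorial Laplacian

\section{Introduction}

Let $v\geq k\geq 2$ and $\lambda\geq 1$. A {\em $(v,k,\lambda)$-packing} $(X,\B)$ consists of a $v$-set $X$ of {\em points} and a collection $\B$ of $k$-subsets of $X$, the {\em blocks}, such that no two points lie together in more than $\lambda$ blocks. It is a {\em $(v,k,\lambda)$-balanced incomplete block design} (briefly BIBD) if any two points lie together in exactly $\lambda$ blocks. A $(v,3,1)$-BIBD is known as a {\em Steiner triple system}, or STS$(v)$, and a $(k^2,k,1)$-BIBD as an {\em affine plane of order $k$}. A set of pairwise disjoint blocks is a {\em partial parallel class}, and it is a {\em parallel class} if it covers $X$.

A BIBD is {\em cyclic} if its points can be identified with $\Z_v$ in such a way that $\B$ is invariant under $x\mapsto x+1$. Its blocks then fall into orbits under $\Z_v$. An orbit is {\em full} if it has $v$ blocks and {\em short} otherwise. As in \cite{FHW,MFZ}, repeated orbits, which can occur only for $\lambda\geq2$, are counted with multiplicity. We say that a cyclic BIBD {\em has disjoint base blocks} if there is a partial parallel class consisting of one block from each orbit. The following problem is recorded in \cite[Remark 16.22]{AB} and \cite[Work point 22.5.2]{CR}.

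\begin{Conjecture}\label{conj:novak}{\rm (Nov\'{a}k, 1974 \cite{Novak})}
Every cyclic STS$(v)$ with $v\equiv 1\pmod 6$ has disjoint base blocks.
\end{Conjecture}

Feng, Horsley and Wang proposed a generalization that allows any block size and also allows a short orbit.

\begin{Conjecture}\label{conj:FHW}{\rm \cite[Conjecture 2]{FHW}}
Every cyclic $(v,k,1)$-BIBD has disjoint base blocks.
\end{Conjecture}

Conjecture \ref{conj:novak} has been verified for $v\leq 61$ (see \cite[Theorem 22.3]{CR}). Dinitz and Rodney \cite{DR} constructed one cyclic STS$(v)$ with disjoint base blocks for each $v\equiv1\pmod 6$. Feng, Horsley and Wang proved Conjecture \ref{conj:FHW} in two cases: for prime $v$, by a theorem of Karasev and Petrov \cite{KP} that rests on the Combinatorial Nullstellensatz \cite[Theorem 1]{FHW}, and for fixed $k\geq 3$ and sufficiently large $v$, by the Pippenger--Spencer theorem \cite[Theorem 3]{FHW}. In their study of nested designs, Ming, Feng and Zhang \cite{MFZ} extended the asymptotic result to all $k\geq\lambda+2$, and singled out Conjecture \ref{conj:FHW} as a much stronger open problem. The polynomial argument needs a field, and the asymptotic theorems give no explicit bound on $v$. They also say nothing when $k$ grows with $v$.

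Our main result settles both conjectures. The case $k=2$ is classical and is included only to make the statement complete.

\begin{Theorem}\label{thm:main}
For every $k\geq 3$ and every $v$, every cyclic $(v,k,1)$-BIBD has disjoint base blocks. In particular, Nov\'{a}k's conjecture is true. The cyclic $(v,2,1)$-BIBD has disjoint base blocks if and only if $v\not\equiv 4,6\pmod 8$.
\end{Theorem}

When there is no short orbit, $\Z_v$ can be replaced by any finite group $(G,+)$, abelian or not. For a collection $\F$ of $k$-subsets of $G$, let $\Delta\F$ be the multiset of all $x-y$ with $x,y\in F$, $x\neq y$ and $F\in\F$. We call $\F$ a {\em $(G,k,1)$-difference packing} if $\Delta\F$ has no repeated element. It is a {\em $(G,k,1)$-difference family} (briefly DF) if, in addition, every nonzero element of $G$ occurs in $\Delta\F$. The next theorem already contains Conjecture \ref{conj:novak}, and we give it a short direct proof in Section \ref{sec:DF}.

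\begin{Theorem}\label{thm:DF}
Let $G$ be a finite group and $k\geq 3$. For any $(G,k,1)$-difference packing $\{F_1,\dots,F_t\}$ there are $g_1,\dots,g_t\in G$ such that $F_1+g_1,\dots,F_t+g_t$ are pairwise disjoint. Hence a $(G,k,1)$-DF with pairwise disjoint members exists whenever a $(G,k,1)$-DF exists.
\end{Theorem}

The group serves only to distribute the blocks of each orbit evenly over the points. Behind Theorems \ref{thm:main} and \ref{thm:DF} lies a Hall-type theorem that assumes no symmetry. Write $[t]=\{1,\dots,t\}$, and for sets of blocks $\B_1,\dots,\B_t$ and $I\subseteq[t]$, put $\B_I=\bigcup_{i\in I}\B_i$. A {\em system of disjoint representatives} of $\B_1,\dots,\B_t$ is a choice of pairwise disjoint blocks $B_i\in\B_i$, $i\in[t]$. We shall prove the following theorem in Section \ref{sec:Hall}.

\begin{Theorem}\label{thm:Hall}
Let $k\geq 3$, let $(X,\B)$ be a $(v,k,1)$-packing, and let $\B_1,\dots,\B_t$ be a partition of $\B$ into nonempty sets. Suppose that
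\begin{enumerate}
\item[$(1)$] for every nonempty $I\subseteq[t]$, each point covered by $\B_I$ lies in more than $k(|I|-1)$ blocks of $\B_I$, and
\item[$(2)$] no $\B_I$ with $|I|=2$ is the block set of an affine plane of order $k$.
\end{enumerate}
Then $\B_1,\dots,\B_t$ have a system of disjoint representatives.
\end{Theorem}

Splitting the lines of a projective plane of order $k-1$ into two sets shows that ``more than'' cannot be replaced by ``at least'' in (1). Condition (2) cannot be omitted, since a line of one parallel class of an affine plane meets every line outside that class. In Section \ref{sec:cyclic} we deduce the next theorem, and Theorem \ref{thm:main} from it.

\begin{Theorem}\label{thm:transitive}
Let $k\geq 3$ and let $G$ be a point-transitive group of automorphisms of a $(v,k,1)$-packing. Suppose that at most one block orbit of $G$ has fewer than $v$ blocks. Then the block orbits have a system of disjoint representatives, unless the packing is an affine plane with exactly two block orbits, one of which is a parallel class.
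\end{Theorem}

Our method combines two known tools. The first is the topological Hall theorem of Aharoni and Haxell \cite{AH}, in the homological form due to Meshulam \cite{Meshulam}. The second is Garland's method \cite{Garland}, which proves that real homology vanishes by splitting a Laplacian into local terms. Aharoni, Berger and Meshulam \cite{ABM} used these tools together to find systems of disjoint representatives. Their fractional width criterion handles $\lceil v/k^2\rceil$ full orbits, as does the greedy algorithm, whereas a difference family has $(v-1)/(k(k-1))$ of them. The gain here comes from using the condition $\lambda=1$ twice: once to express the off-diagonal part of the Laplacian through a sum of squares, and once to count the blocks that avoid a partial parallel class. With a short orbit that count is too small, and we make up the difference by a discharging argument.

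For general $\lambda$, Feng, Horsley and Wang made an asymptotic conjecture.

\begin{Conjecture}\label{conj:lambda}{\rm \cite[Conjecture 3]{FHW}}
If $k\geq\lambda+1$ and $v$ is sufficiently large in terms of $k$ and $\lambda$, then every cyclic $(v,k,\lambda)$-BIBD has disjoint base blocks.
\end{Conjecture}

The result of Ming, Feng and Zhang \cite[Theorem 1.7]{MFZ} mentioned above leaves only the case $k=\lambda+1$. The elementary constructions in Section \ref{sec:counter} show that their range $k\geq\lambda+2$ is best possible.

\begin{Theorem}\label{thm:counter}
For every $k\geq 2$ there are infinitely many $v$ for which some cyclic $(v,k,k-1)$-BIBD does not have disjoint base blocks. If $k-1$ is a prime power, these designs can be chosen with no short orbits.
\end{Theorem}

\section{Disjoint difference families}\label{sec:DF}

We begin by recalling the chain complex of partial parallel classes. Only linear algebra is needed.

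Let $(X,\B)$ be a $(v,k,1)$-packing. For $j\geq0$ let $\cP_j$ be the set of partial parallel classes with $j$ blocks. Fix an ordering of each $\sigma\in\cP_j$, so that $\sigma$ can also be read as a $j$-tuple. Let $C_j=C_j(\B)$ be the space of real functions on ordered $j$-tuples of blocks that change sign when two entries are exchanged, and vanish unless the entries are pairwise disjoint. Thus $C_0=\R$. Give $C_j$ the inner product $\langle f,h\rangle=\sum_{\sigma\in\cP_j}f(\sigma)h(\sigma)$. The {\em boundary map} $\partial:C_j\to C_{j-1}$ is defined by
$$(\partial f)(B_1,\dots,B_{j-1})=\sum_{B\in\B}f(B,B_1,\dots,B_{j-1}),$$
with $\partial=0$ on $C_0$. It satisfies $\partial\partial=0$. Its adjoint $\partial^*:C_j\to C_{j+1}$ is given, for pairwise disjoint blocks $B_0,\dots,B_j$, by
$$(\partial^*f)(B_0,\dots,B_j)=\sum_{s=0}^j(-1)^sf(B_0,\dots,B_{s-1},B_{s+1},\dots,B_j).$$
If $\B'\subseteq\B$, we regard $C_j(\B')$ as a subspace of $C_j(\B)$ by extending functions by zero. This is compatible with $\partial$.

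We say that $\B$ is {\em $j$-exact} if every $f\in C_j$ with $\partial f=0$ belongs to $\partial C_{j+1}$. In topological terms, the simplicial complex of partial parallel classes (the {\em matching complex} of $\B$) has zero reduced real homology in dimension $j-1$. Every nonempty $\B$ is $0$-exact. Since the kernel of $\partial^*$ on $C_j$ is the orthogonal complement of $\partial C_{j+1}$,
\begin{equation}\label{eq:hodge}
\text{$\B$ is $j$-exact if and only if no nonzero $f\in C_j$ has $\partial f=0$ and $\partial^*f=0$.}
\end{equation}

The first lemma is the topological Hall theorem \cite{AH,Meshulam}. We include a proof of the form that we use.

\begin{Lemma}\label{lem:topHall}
Let $\B_1,\dots,\B_t$ be a partition of $\B$. If $\B_I$ is $(|I|-1)$-exact for every nonempty $I\subseteq[t]$, then $\B_1,\dots,\B_t$ have a system of disjoint representatives.
\end{Lemma}

\begin{proof}
Put $z_\emptyset=1\in C_0$. By induction on $m\geq1$, we choose for each $I=\{i_1<\dots<i_m\}\subseteq[t]$ an element $z_I\in C_m(\B_I)$ with
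\begin{equation}\label{eq:z}
\partial z_I=\sum_{s=1}^m(-1)^{s-1}z_{I\setminus\{i_s\}}.
\end{equation}
The right side lies in $C_{m-1}(\B_I)$ and has boundary zero. Indeed, this is trivial for $m=1$, and for $m\geq2$ each $z_{I\setminus\{i_r,i_s\}}$ occurs in the boundary twice with opposite signs. So $z_I$ exists because $\B_I$ is $(m-1)$-exact.

Let $w_I$ be the sum of the values of $z_I$ on $\B_{i_1}\times\dots\times\B_{i_m}$, and let $w_\emptyset=1$. Sum the values of both sides of \eqref{eq:z} over all $(B_2,\dots,B_m)\in\B_{i_2}\times\dots\times\B_{i_m}$. On the right only $s=1$ contributes, and the sum is $w_{I\setminus\{i_1\}}$. On the left we obtain the sum of $z_I(B,B_2,\dots,B_m)$ over these tuples and all $B\in\B_I$. For each $s\geq 2$, the terms with $B\in\B_{i_s}$ cancel on exchanging $B$ and $B_s$, so this sum is $w_I$. Therefore $w_{[t]}=w_\emptyset=1$. Thus $z_{[t]}$ is nonzero on some tuple in $\B_1\times\dots\times\B_t$, and the entries of that tuple are pairwise disjoint.
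\end{proof}

For a partial parallel class $\sigma$, let $U(\sigma)$ be the set of points that it does not cover, and put
$$\cL(\sigma)=\{B\in\B\mid B\subseteq U(\sigma)\},\qquad n(\sigma)=|\cL(\sigma)|.$$
For $f\in C_j$ and $\rho\in\cP_{j-1}$, define $f_\rho:\cL(\rho)\to\R$ by $f_\rho(B)=f(B,\rho)$.

\begin{Lemma}\label{lem:identity}
For every $j\geq1$ and $f\in C_j$,
\begin{equation}\label{eq:identity}
\|\partial f\|^2+\|\partial^*f\|^2=\sum_{\sigma\in\cP_j}\bigl(n(\sigma)-(k-1)j\bigr)f(\sigma)^2+\sum_{\rho\in\cP_{j-1}}\sum_{x\in U(\rho)}\Bigl(\sum_{B\in\cL(\rho),\,x\in B}f_\rho(B)\Bigr)^2.
\end{equation}
In particular, if $n(\sigma)>(k-1)j$ for all $\sigma\in\cP_j$, then $\B$ is $j$-exact.
\end{Lemma}

\begin{proof}
Below, $\sigma$ runs over $\cP_j$, $\rho$ runs over $\cP_{j-1}$, and $(B,B')$ runs over ordered pairs of blocks of $\cL(\rho)$. Expand $(\partial^*f)(\tau)^2$ and sum over $\tau\in\cP_{j+1}$. The square $f(\sigma)^2$ occurs $n(\sigma)$ times. The cross term for two blocks $B,B'\in\tau$ is $-2f_\rho(B)f_\rho(B')$, where $\rho=\tau\setminus\{B,B'\}$. This gives the standard formula (cf.\ \cite[Claim 3.1]{ABM})
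$$\|\partial^*f\|^2=\sum_\sigma n(\sigma)f(\sigma)^2-\sum_\rho\ \sum_{B\cap B'=\emptyset}f_\rho(B)f_\rho(B').$$
Also $\|\partial f\|^2=\sum_\rho\sum_{B,B'}f_\rho(B)f_\rho(B')$. Hence
$$\|\partial f\|^2+\|\partial^*f\|^2=\sum_\sigma n(\sigma)f(\sigma)^2+\sum_\rho\ \sum_{B\cap B'\neq\emptyset}f_\rho(B)f_\rho(B').$$
Two intersecting blocks share $k$ points if they are equal, and exactly one point otherwise. So for each $\rho$,
$$\sum_{B\cap B'\neq\emptyset}f_\rho(B)f_\rho(B')=\sum_{x\in U(\rho)}\Bigl(\sum_{B\in\cL(\rho),\,x\in B}f_\rho(B)\Bigr)^2-(k-1)\sum_{B\in\cL(\rho)}f_\rho(B)^2.$$
Since $\sum_\rho\sum_Bf_\rho(B)^2=j\sum_\sigma f(\sigma)^2$, we obtain \eqref{eq:identity}. The last assertion follows from \eqref{eq:hodge}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:DF}}]
Let $v=|G|$ and $\B_i=\{F_i+g\mid g\in G\}$. Suppose that distinct $x,y\in G$ lie in $F_i+g$, say $x=a+g$ and $y=b+g$ with $a,b\in F_i$. Then $x-y=a-b$, so $x$ and $y$ determine $i,a,b$ and hence $g$. Therefore the $tv$ sets $F_i+g$ are distinct and form a $(v,k,1)$-packing on $G$. Each point lies in exactly $k$ blocks of each $\B_i$.

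Let $I\subseteq[t]$ with $|I|=j+1\geq 2$, and work in the packing $(G,\B_I)$. Let $\sigma\in\cP_j$ and $y\in U(\sigma)$. Each of the $kj$ points covered by $\sigma$ lies in at most one of the $k(j+1)$ blocks through $y$. Thus $y$ lies in at least $k$ blocks of $\cL(\sigma)$, and so $n(\sigma)\geq|U(\sigma)|=v-kj$. Since $k\geq3$, we have $v>k(k-1)t>(2k-1)j$. Hence $n(\sigma)>(k-1)j$, and $\B_I$ is $j$-exact by Lemma \ref{lem:identity}. Each $\B_i$ is nonempty and so is $0$-exact. Now apply Lemma \ref{lem:topHall}.
\end{proof}

\section{A Hall-type theorem for packings}\label{sec:Hall}

In the preceding proof each point was in $kj+k$ blocks. If one of the $j+1$ orbits is short, each point may be in only $kj+1$ blocks. This section shows that this smaller number suffices.

\begin{Theorem}\label{thm:exact}
Let $k\geq 3$ and $j\geq 1$. Let $(X,\B)$ be a $(v,k,1)$-packing in which every point lies in at least $kj+1$ blocks. If $j=1$, assume that $(X,\B)$ is not an affine plane. Then $\B$ is $j$-exact.
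\end{Theorem}

The difficulty is that some coefficients $n(\sigma)-(k-1)j$ in \eqref{eq:identity} may now be negative. We shall distribute the coefficient of $\sigma$ unevenly among the blocks of $\sigma$, in such a way that the terms belonging to each $\rho\in\cP_{j-1}$ have a nonnegative sum whenever $\partial f=0$.

\subsection{Counting the blocks that avoid a partial parallel class}

Assume the hypotheses of Theorem \ref{thm:exact} until its proof is complete. Put
$$u=v-kj,\qquad A=u-k(k-1),\qquad D=k(k-1)j-u.$$
Counting the points on the blocks through one point gives $v\geq(k-1)(kj+1)+1$, that is,
\begin{equation}\label{eq:u}
u\geq k(k-2)j+k.
\end{equation}
Hence $A\geq k(k-2)(j-1)$ and $A-D\geq k(k-3)(j-1)$. If $A=0$, then $j=1$ and $v=k^2$. The blocks through any point then cover $X$, so the packing is an affine plane, which was excluded. Therefore
\begin{equation}\label{eq:AD}
A>0\qquad\text{and}\qquad A\geq D.
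\end{equation}
For $\sigma\in\cP_j$ we have $|U(\sigma)|=u$. Define the {\em excess} of $\sigma$ to be $E(\sigma)=kn(\sigma)-u$, so that
\begin{equation}\label{eq:excess}
k\bigl(n(\sigma)-(k-1)j\bigr)=E(\sigma)-D.
\end{equation}

Let $\rho\in\cP_{j-1}$ and $x\in U(\rho)$. At most $k(j-1)$ blocks through $x$ meet a block of $\rho$. So the number of blocks of $\cL(\rho)$ through $x$ can be written as $k+1+p_\rho(x)$ with $p_\rho(x)\geq0$. Say that two points of $U(\rho)$ are {\em $\rho$-joined} if a block of $\cL(\rho)$ contains both. Let $q_\rho(x)\geq 0$ be the number of points of $U(\rho)\setminus\{x\}$ that are not $\rho$-joined to $x$. Since $|U(\rho)|=u+k$,
\begin{equation}\label{eq:pq}
q_\rho(x)=u+k-1-(k-1)\bigl(k+1+p_\rho(x)\bigr)=A-(k-1)p_\rho(x).
\end{equation}
For $Y\subseteq U(\rho)$, write $p_\rho(Y)=\sum_{x\in Y}p_\rho(x)$ and $q_\rho(Y)=\sum_{x\in Y}q_\rho(x)$.

\begin{Lemma}\label{lem:count}
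Let $\sigma\in\cP_j$.
\begin{enumerate}
\item[$(1)$] If $B\in\sigma$ and $\rho=\sigma\setminus\{B\}$, then $E(\sigma)=q_\rho(B)+p_\rho(U(\sigma))$. In particular, $E(\sigma)\geq 0$.
\item[$(2)$] $\sum_{B\in\sigma}q_{\sigma\setminus\{B\}}(B)\leq 2E(\sigma)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $y\in U(\sigma)$, let $d(y)$ be the number of blocks of $\cL(\sigma)$ through $y$. Then
$$E(\sigma)=\sum_{y\in U(\sigma)}(d(y)-1).$$

(1) Let $\ell(y)$ be the number of points of $B$ that are not $\rho$-joined to $y$. Exactly $k-\ell(y)$ blocks of $\cL(\rho)$ through $y$ meet $B$, so $d(y)-1=p_\rho(y)+\ell(y)$. Any two points of $B$ are $\rho$-joined, and hence $\sum_{y\in U(\sigma)}\ell(y)=q_\rho(B)$. Summing over $y$ gives (1).

(2) Let $W=X\setminus U(\sigma)$, so that $|W|=kj$. For $y\in U(\sigma)$, let $m(y)$ be the number of points $x\in W$ for which no block through $y$ meets $W$ precisely in $\{x\}$. If $x\in B\in\sigma$, then such a block exists if and only if $x$ and $y$ are $(\sigma\setminus\{B\})$-joined, because a block through $y$ meets $B$ in at most one point. Therefore
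$$\sum_{y\in U(\sigma)}m(y)=\sum_{B\in\sigma}q_{\sigma\setminus\{B\}}(B).$$
The blocks through $y$ meet $W$ in pairwise disjoint sets. Exactly $kj-m(y)$ of these sets have one point, and so at most $m(y)/2$ of them have two or more points. Thus
$$d(y)\geq kj+1-(kj-m(y))-\frac{m(y)}2=1+\frac{m(y)}2.$$
Summing over $y$ gives (2).
\end{proof}

\subsection{A discharging argument}

Call $\sigma\in\cP_j$ {\em deficient} if $E(\sigma)\leq D$. If $D<0$, then no $\sigma$ is deficient, and $\B$ is $j$-exact by \eqref{eq:excess} and Lemma \ref{lem:identity}. So we assume from now on that $D\geq0$.

For $\rho\in\cP_{j-1}$ and $B\in\cL(\rho)$, put $\sigma=\rho\cup\{B\}$ and define
$$c_\rho(B)=\begin{cases}\dfrac{E(\sigma)-D}{j}&\text{if $\sigma$ is deficient},\\[3mm]
\Bigl(1-\dfrac{D}{E(\sigma)}\Bigr)\dfrac{q_\rho(B)}2&\text{otherwise.}\end{cases}$$
Note that $c_\rho(B)\geq 0$ whenever $E(\sigma)\geq D$. By Lemma \ref{lem:count}(2), every $\sigma\in\cP_j$ satisfies
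\begin{equation}\label{eq:charge}
\sum_{B\in\sigma}c_{\sigma\setminus\{B\}}(B)\leq E(\sigma)-D.
\end{equation}
For $g:\cL(\rho)\to\R$, let
$$Q_\rho(g)=\sum_{B\in\cL(\rho)}c_\rho(B)g(B)^2+k\sum_{x\in U(\rho)}\Bigl(\sum_{B\in\cL(\rho),\,x\in B}g(B)\Bigr)^2.$$

\begin{Lemma}\label{lem:local}
Let $\rho\in\cP_{j-1}$ and $B_0\in\cL(\rho)$. Suppose that $\sigma=\rho\cup\{B_0\}$ is deficient, and put $\gamma=D-E(\sigma)\geq0$.
\begin{enumerate}
\item[$(1)$] Every $B\in\cL(\rho)\setminus\{B_0\}$ has $c_\rho(B)\geq0$, and every $B\in\cL(\sigma)$ has $c_\rho(B)>\gamma$.
\item[$(2)$] If $g:\cL(\rho)\to\R$ satisfies $\sum_{B\in\cL(\rho)}g(B)=0$, then $Q_\rho(g)\geq0$, and the inequality is strict when $g(B_0)\neq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We omit the subscript $\rho$ from $p$, $q$ and $c$.

(1) Put $P=p(U(\sigma))$. By \eqref{eq:AD} and Lemma \ref{lem:count}(1), we have $A\geq D=\gamma+q(B_0)+P$. Hence
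\begin{equation}\label{eq:slack}
A-P\geq\gamma+q(B_0)\qquad\text{and}\qquad q(B_0)\leq A.
\end{equation}
Let $B\in\cL(\rho)\setminus\{B_0\}$ and $s=|B\setminus B_0|=|B_0\setminus B|$. Since $B\setminus B_0\subseteq U(\sigma)$, it follows from \eqref{eq:pq} that
\begin{equation}\label{eq:two}
q(B)\geq q(B\setminus B_0)\geq sA-(k-1)P\qquad\text{and}\qquad p(B_0\setminus B)\geq\frac{sA-q(B_0)}{k-1}.
\end{equation}
Write $E'=E(\rho\cup\{B\})$. Lemma \ref{lem:count}(1) gives $E'\geq q(B)+p(B_0\setminus B)$.

If $B$ meets $B_0$, then $s=k-1$. By \eqref{eq:two} and \eqref{eq:slack},
$$E'\geq(k-1)(A-P)+A-\frac{q(B_0)}{k-1}\geq A\geq D,$$
and so $c(B)\geq0$.

Otherwise $B\in\cL(\sigma)$ and $s=k$. Now \eqref{eq:two} and \eqref{eq:slack} give
$$q(B)\geq A+(k-1)(A-P)\geq A+2\gamma\qquad\text{and}\qquad p(B_0)\geq A.$$
Thus $E'\geq q(B)+A>D$. Using $0\leq D\leq A$ and $A>0$, we obtain
$$c(B)\geq\Bigl(1-\frac{A}{q(B)+A}\Bigr)\frac{q(B)}2=\frac{q(B)^2}{2(q(B)+A)}>\frac{q(B)-A}2\geq\gamma.$$

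(2) Let $n=n(\sigma)$. Since $E(\sigma)\geq0$, \eqref{eq:u} gives $n\geq u/k>j$. By \eqref{eq:excess} we have $\gamma=k(k-1)j-kn$, and hence
\begin{equation}\label{eq:gamma}
\gamma+n=(k-1)(kj-n)\leq(k-1)^2j.
\end{equation}
Put
$$\mu=\min_{B\in\cL(\sigma)}c(B),\qquad a=g(B_0),\qquad b=\sum_{B\in\cL(\sigma)}g(B).$$
By (1), $\mu>\gamma\geq 0$. The values of $g$ on the blocks that meet $B_0$ in exactly one point sum to $-a-b$. Therefore
$$\sum_{x\in B_0}\ \sum_{B\in\cL(\rho),\,x\in B}g(B)=ka-a-b=(k-1)a-b.$$
In the first sum defining $Q_\rho(g)$ keep only $B_0$ and the blocks of $\cL(\sigma)$, and in the second keep only the $k$ points of $B_0$. By (1), all the discarded terms are nonnegative. Since $c(B_0)=-\gamma/j$, the Cauchy--Schwarz inequality yields
$$Q_\rho(g)\geq-\frac\gamma j\,a^2+\frac\mu n\,b^2+\bigl((k-1)a-b\bigr)^2\geq\Bigl(\frac{(k-1)^2\mu}{\mu+n}-\frac\gamma j\Bigr)a^2,$$
where the last step minimizes over $b\in\R$. Finally, $\mu>\gamma$ and \eqref{eq:gamma} give
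$$\frac{(k-1)^2\mu}{\mu+n}>\frac{(k-1)^2\gamma}{\gamma+n}\geq\frac\gamma j.$$
So the coefficient of $a^2$ is positive.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:exact}}]
As noted above, we may assume that $D\geq0$. Let $f\in C_j$ satisfy $\partial f=0$ and $\partial^*f=0$. Multiplying \eqref{eq:identity} by $k$ and using \eqref{eq:excess} and \eqref{eq:charge}, we get
$$0\geq\sum_{\rho\in\cP_{j-1}}Q_\rho(f_\rho).$$
For each $\rho$ we have $\sum_{B\in\cL(\rho)}f_\rho(B)=(\partial f)(\rho)=0$. If $\rho$ is contained in a deficient member of $\cP_j$, then $Q_\rho(f_\rho)\geq0$ by Lemma \ref{lem:local}(2). If it is not, then all $c_\rho(B)$ are nonnegative, and again $Q_\rho(f_\rho)\geq0$. Hence $Q_\rho(f_\rho)=0$ for every $\rho$.

The strict inequality in Lemma \ref{lem:local}(2) now shows that $f(\sigma)=0$ for every deficient $\sigma$. Every other $\sigma$ has a positive coefficient in the first sum of \eqref{eq:identity}, and the left side of \eqref{eq:identity} is zero. So $f=0$, and $\B$ is $j$-exact by \eqref{eq:hodge}.
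\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:Hall}}]
Each $\B_i$ is nonempty and so is $0$-exact. For $|I|\geq2$, regard $\B_I$ as a packing on the points that it covers. By (1) and (2), Theorem \ref{thm:exact} applies with $j=|I|-1$, so $\B_I$ is $(|I|-1)$-exact. Lemma \ref{lem:topHall} completes the proof.
\end{proof}

\section{Cyclic BIBDs}

\subsection{The case $\lambda=1$}\label{sec:cyclic}

\begin{proof}[{\bf Proof of Theorem \ref{thm:transitive}}]
Let $\B_1,\dots,\B_t$ be the block orbits. By transitivity, every point lies in exactly $r_i=k|\B_i|/v$ blocks of $\B_i$. Each $r_i$ is a positive integer, and $r_i\geq k$ for all but at most one $i$. Thus $\sum_{i\in I}r_i\geq k(|I|-1)+1$ for every nonempty $I\subseteq[t]$, which is condition (1) of Theorem \ref{thm:Hall}.

If condition (2) also holds, we are done. Otherwise two orbits, say $\B_1$ and $\B_2$, form an affine plane. This plane covers every point and hence every pair of points, so $t=2$. Moreover $r_1+r_2=k+1$, which forces $\{r_1,r_2\}=\{1,k\}$. Hence one of the two orbits is a parallel class.
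\end{proof}

The following facts about cyclic designs are well known. We supply their short proofs.

\begin{Lemma}\label{lem:cyclic}
\begin{enumerate}
\item[$(1)$] A cyclic $(v,k,1)$-BIBD has at most one short orbit. Such an orbit consists of the cosets of the subgroup of order $k$ of $\Z_v$.
\item[$(2)$] There is no cyclic $(k^2,k,1)$-BIBD for $k\geq3$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $B$ be a block of a short orbit with $0\in B$, and let $h\neq0$ satisfy $B+h=B$. For $y\in B$, the blocks $B$ and $B+y$ both contain $y$ and $y+h$, so $B+y=B$. Thus $B$ is a subgroup of order $k$, and $\Z_v$ has at most one such subgroup.

(2) Suppose that such a design exists, and let $N$ be the subgroup of multiples of $k$ in $\Z_{k^2}$. There are $k^2+k$ blocks, so by (1) they are the cosets of $N$ together with one full orbit. A block of the full orbit meets each coset of $N$ exactly once, and so it can be written as $\{b_i\mid i\in\Z_k\}$ with $b_i\equiv i\pmod k$. Let $d\in\{1,2\}$. Since $d\not\equiv0\pmod k$, the orbit is full and $\lambda=1$, the $k$ differences $b_{i+d}-b_i$ are distinct. They are therefore the elements of $d+N$. Their sum is $0$, so $kd+\sum_{x\in N}x=0$ in $\Z_{k^2}$. Subtracting the equation for $d=1$ from that for $d=2$ gives $k=0$ in $\Z_{k^2}$, a contradiction.
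\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
For $k\geq3$, apply Theorem \ref{thm:transitive} with $G=\Z_v$. Its hypothesis holds by Lemma \ref{lem:cyclic}(1), and its exceptional case is ruled out by Lemma \ref{lem:cyclic}(2).

Let $k=2$. The orbits correspond to the differences $\pm d$ with $1\leq d\leq v/2$. If $v$ is odd, the pairs $\{x,-x\}$ with $x\neq0$ are disjoint base blocks. If $v=2m$, then disjoint base blocks partition $\Z_{2m}$ into pairs with differences $\pm1,\dots,\pm m$. Summing all points modulo $2$ gives $m\equiv m(m+1)/2\pmod2$, that is, $m\equiv0,1\pmod4$. Conversely, for these $m$, Skolem \cite{Skolem} showed that $\{1,\dots,2m\}$ can be partitioned into pairs with differences $1,\dots,m$. Reducing modulo $2m$ gives disjoint base blocks.
\end{proof}

\subsection{The case $\lambda=k-1$}\label{sec:counter}

\begin{proof}[{\bf Proof of Theorem \ref{thm:counter}}]
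The case $k=2$ is contained in Theorem \ref{thm:main}. Let $k\geq3$, and let $p$ be any of the infinitely many primes with $p\equiv1\pmod k$. Then $\Z_k\times\Z_p$ is cyclic of order $v=kp$. Let $\varepsilon\in\Z_p^*$ have order $k$, and let $R$ be a set of representatives for the $(p-1)/k$ cosets of $\langle\varepsilon\rangle$ in $\Z_p^*$. For $r\in R$ put
$$S_r=\{(i,r\varepsilon^i)\mid i\in\Z_k\},\qquad T_r=\{(0,r\varepsilon^i)\mid i\in\Z_k\}.$$
For each nonzero $d\in\Z_k$, the elements $r\varepsilon^i(\varepsilon^d-1)$ with $r\in R$ and $i\in\Z_k$ run once through $\Z_p^*$. So the differences from the sets $S_r$ cover each $(d,y)$ with $d\neq0$ and $y\neq0$ once, and those from the sets $T_r$ cover each $(0,y)$ with $y\neq0$ exactly $k-1$ times. All these sets have full orbits, since the differences from $S_r$ are distinct and the stabilizer of $T_r$ has order dividing both $k$ and $p$.

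Take one copy of the orbit of each $T_r$, take $k-1$ copies of the orbit of each $S_r$, and take $k-1$ copies of the short orbit of $\Z_k\times\{0\}$. This gives a cyclic $(kp,k,k-1)$-BIBD with $(p-1)+(k-1)>p$ orbits. A partial parallel class has at most $p$ blocks, so the design does not have disjoint base blocks.

Now let $k=q+1$ with $q$ a prime power, and let $m\geq1$. By Singer's theorem \cite{Singer}, the points and lines of $\mathrm{PG}(2m,q)$ form a cyclic $(v,k,1)$-BIBD with $v=1+q+\dots+q^{2m}$. As $v\equiv1\pmod k$, it has no short orbit. Taking $q$ copies of every line gives a cyclic $(v,k,k-1)$-BIBD with $(v-1)/k$ orbits, all of them full. Disjoint base blocks would cover all points except one, say $z$. The standard hyperplane count for partial spreads excludes this. Indeed, choose a hyperplane not containing $z$. Its complement has $q^{2m}$ points and meets every line in $0$ or $q$ points. So $q$ would divide $q^{2m}-1$, which is impossible.
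\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:main} determines exactly which cyclic $(v,k,1)$-BIBDs have disjoint base blocks. Theorem \ref{thm:counter} and \cite[Theorem 1.7]{MFZ} together show that Conjecture \ref{conj:lambda} holds for a given pair $(k,\lambda)$ if and only if $k\geq\lambda+2$. Our counterexamples with $k\geq3$ have repeated blocks, which that conjecture allows. It would be interesting to know what happens for $k=\lambda+1$ when repeated blocks and short orbits are both forbidden.

Lemmas \ref{lem:topHall} and \ref{lem:identity} also hold for $k=2$. The count in the proof of Theorem \ref{thm:DF} then shows that $t$ edge-disjoint $2$-factors of a simple graph on at least $3t-2$ vertices have a system of disjoint representatives. This recovers the bound of Stong \cite{Stong} on Alspach's problem about orthogonal matchings, which asks whether the condition on the number of vertices can be dropped. Theorem \ref{thm:Hall} shows that no such condition is needed in the analogous problem for block size $k\geq3$. We also note that the Laplacian spectra of the matching complexes of complete bipartite graphs and of complete graphs were determined in \cite{FH} and \cite{DW}, respectively.

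Nov\'{a}k \cite{Novak} also made a stronger conjecture, in which the base blocks and their negatives are all required to be pairwise disjoint (see \cite[Conjecture 4]{FHW}). Difference families with this property are the Banff difference families, which generate nested designs (see \cite{MFZ}). Our argument does not prove that conjecture, because after $x$ is identified with $-x$ a pair of points can lie in as many as four blocks. Finally, our proofs use vector spaces of exponential dimension. We leave open whether disjoint base blocks can be found in time polynomial in $v$, uniformly in $k$.

\end{document}
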